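\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Rev}{\textup{\textsc{Rev}}}
\newcommand{\BRev}{\textup{\textsc{BRev}}}
\newcommand{\Ronen}{\textup{\textsc{RonenRev}}}
\newcommand{\DSIC}{\textup{\textsc{DSICRev}}}
\newcommand{\BIC}{\textup{\textsc{BICRev}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hD}{\hat{\mathcal{D}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\hv}{\hat{\mathbf{v}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bsig}{\boldsymbol{\sigma}}

\title{Short Proofs for Smoothed Multi-Item Auctions\\ with Correlated Values}
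\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an additive buyer whose values for $m$ items are arbitrarily correlated and then
perturbed by noise of magnitude $\delta$. Psomas, Schvartzman and Weinberg proved two theorems
about this setting. Under Rectangle-Shift noise, the optimal revenue for two items can be
infinite while bundling earns a constant. Under Square-Shift noise, bundling two items is an
$O(1/\delta)$-approximation.

We give short proofs of both. The first cycles through finitely many directions, with no
quantitative estimate of how far apart they are. The second enlarges the noise cube to one fixed
set and applies Myerson's theorem, with no change of coordinates. It treats all $m$ at once,
extends to many buyers, and improves the original constants. The two arguments also match: for
fixed $m$, the worst-case ratio under Square-Shift is $\Theta(\delta^{-(m-1)})$ as $\delta\to0$.
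\end{abstract}

\section{Introduction}

How much can a seller lose by offering her items only as a bundle? If the buyer's values are
correlated, the loss is unbounded. Hart and Nisan~\cite{HN}, building on Briest, Chawla,
Kleinberg and Weinberg~\cite{BCKW}, found a two-item distribution $\D$ whose optimal revenue
$\Rev(\D)$ is infinite although its bundling revenue $\BRev(\D)$ is finite.

Psomas, Schvartzman and Weinberg~\cite{PSW} asked whether such examples survive a small random
perturbation, which turns $\D$ into a smoothed distribution $\hD$. They showed that the answer
depends on the noise. In the \emph{Rectangle-Shift} model, each value grows by a random fraction,
at most $\delta$, of itself, and the infinite gap survives. In the \emph{Square-Shift} model,
each value grows by a random fraction of the buyer's largest value, and the gap becomes finite.
We reprove these two main theorems, each in a slightly stronger form.

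\begin{theorem}\label{thm:rect}
There is a two-item distribution $\D$ such that for every $\delta>0$, in the Rectangle-Shift
model, $\BRev(\hD)\le 3(1+\delta)$ and $\Rev(\hD)=\infty$.
\end{theorem}

\begin{theorem}\label{thm:square}
In the Square-Shift model with one additive buyer and $m$ items, every $\D$ and every $\delta>0$
satisfy
\[
\Rev(\hD)\le C\cdot\BRev(\hD),\qquad\text{where}\quad
C=\frac{m\left((1+\delta)^{m+1}-1\right)}{2\delta^m}.
\]
For two items, $C=3/\delta+3+\delta$.
\end{theorem}

In~\cite{PSW}, Theorem~\ref{thm:rect} is stated for $\delta<1/2$, with $\D$ depending on
$\delta$. The two-item case of Theorem~\ref{thm:square} is stated there with the larger factor
$\sqrt2\pi(1+\delta)^3\log(1+\delta)/\delta^2$.

\subsection{What Makes the Proofs Short?}

The original proof of Theorem~\ref{thm:rect} places points on infinitely many circles. It
estimates the angular gaps between them, and tunes the radii and the number of points per circle
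so that $\sum_N 1/(N\log^2N)$ converges while $\sum_N 1/(N\log N)$ diverges. We instead fix $K$
directions and visit them cyclically. The separation between the directions then affects only an
initial segment of the construction, which we discard. It is enough to know that the separation
is positive, and we obtain revenue $K$. A mixture over $K$ makes the revenue infinite.

The original proof of Theorem~\ref{thm:square} conditions on the direction of the perturbed
valuation, finds the optimal price for each direction, and bounds the resulting integrals in
polar coordinates. We avoid conditioning on the direction. After dividing by the buyer's largest
value, the noise cube lies inside a set that does not depend on the buyer. Payments are
nonnegative, so we may integrate over that whole set, and the bound follows in three lines.

\subsection{Extensions: Many Buyers and Tightness}

With several buyers, the simple mechanism in~\cite{PSW} is Ronen's auction~\cite{Ronen} for the
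grand bundle. The guarantees for this auction follow quickly from the proof of
Theorem~\ref{thm:square}.

\begin{theorem}\label{thm:many}
In the Square-Shift model with $n$ additive buyers and $m$ items, let $C'=C+m(1+\delta)$. For
arbitrarily correlated buyers, $\DSIC(\hD)\le C'\cdot\Ronen(\hD)$. For independent buyers,
$\BIC(\hD)\le 2C'\cdot\Ronen(\hD)$.
\end{theorem}

Appendix~\ref{app:constants} checks that Theorems~\ref{thm:square} and~\ref{thm:many} imply all
four Square-Shift upper bounds for additive buyers in~\cite{PSW}, for every $m$ and $\delta$. As
a by-product, the lemma behind Theorem~\ref{thm:rect} shows that the exponent of $\delta$ in $C$
is optimal. The two-item lower bound in~\cite{PSW} is $\Omega(\delta^{-1/7})$.

\begin{theorem}\label{thm:tight}
In the Square-Shift model, for every $m\ge2$ and $0<\delta\le 1/m$, there is an $m$-item
distribution $\D$ with $\BRev(\hD)\le6$ and $\Rev(\hD)\ge(3m\delta)^{-(m-1)}$.
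\end{theorem}

\subsection{Related Work and Roadmap}

The closest work is~\cite{PSW}, and we know of no later simplification of its proofs. Our lower
bounds use the framework of~\cite{BCKW} and~\cite[Proposition~7.1]{HN}: types grow exponentially,
their probabilities shrink accordingly, and each type prefers its own lottery to all earlier
ones. A later paper~\cite{PSW22} shows that this framework is without loss. Revisiting directions
with larger and larger lotteries goes back to the shells of~\cite{HN}, and letting the directions
approach an axis geometrically is an idea of~\cite{PSW}. Our particular lotteries are a form of
the quadratic scoring rule~\cite{Brier}. What we add is the cyclic schedule of
Lemma~\ref{lem:cycle}, which removes the estimates.

For the upper bounds, restricting a mechanism to a ray and applying Myerson's
theorem~\cite{Myerson} is the first step of~\cite{PSW}; related reductions appear
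in~\cite{Armstrong,HH}. What we add is the enlargement of the cube, which replaces the remaining
steps. For many buyers, splitting at the highest competing bid follows~\cite{Ronen,Yao,PSW}, and
the median threshold is borrowed from Samuel-Cahn's prophet inequality~\cite{SC}.

\medskip\noindent\textbf{Roadmap:} Section~\ref{sec:prelim} fixes notation.
Section~\ref{sec:rect} proves Theorem~\ref{thm:rect}, and Section~\ref{sec:square} proves
Theorems~\ref{thm:square} and~\ref{thm:many}. The two sections can be read in either order.
Section~\ref{sec:ext} treats non-additive buyers, and Appendix~\ref{app:tight} proves
Theorem~\ref{thm:tight}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{Mechanisms and Benchmarks.}
A single-buyer mechanism is a pair of Borel maps $\bq:\R_+^m\to[0,1]^m$ and $p:\R_+^m\to\R$. It
is \emph{truthful} if, for all $\bx,\bx'\in\R_+^m$,
\[
\bx\cdot\bq(\bx)-p(\bx)\ \ge\ \max\{0,\ \bx\cdot\bq(\bx')-p(\bx')\}.
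\]
Letting the buyer choose from a finite menu of priced lotteries that includes the null option
gives a truthful mechanism; we break ties toward the higher price. $\Rev(\D)$ is the supremum of
$\E_{\bv\sim\D}[p(\bv)]$ over truthful mechanisms, and
$\BRev(\D)=\sup_{r\ge0}r\Pr[\|\bv\|_1\ge r]$.

Truthfulness at $\bx=\mathbf0$ gives $p(\mathbf 0)\le0$ and $p\ge p(\mathbf0)$. Replacing $p$ by
$p-p(\mathbf0)$ preserves truthfulness and lowers no payment. We therefore assume that
\emph{$p\ge0$ and $p(\mathbf0)=0$}.

The only outside result we use is Myerson's theorem for one buyer and one item (\cite{Myerson};
see~\cite{HN} for the statement for arbitrary distributions): from a random value $T\ge0$, every
truthful mechanism earns at most
\[
\rho(T):=\sup_{r\ge0}\ r\Pr[T\ge r].
\]

\paragraph{Models.}
Draw $\bv\sim\D$, and independently draw $\boldsymbol\varepsilon$ uniformly from $[0,\delta]^m$.
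Then $\hD$ is the distribution of $\hv$, defined as follows.
\begin{itemize}
\item \textbf{Rectangle-Shift:} $\hat v_j=v_j+\varepsilon_jv_j$.
\item \textbf{Square-Shift:} $\hat v_j=v_j+\varepsilon_j\|\bv\|_\infty$.
\end{itemize}
In both models, perturbing commutes with multiplying $\bv$ by a positive scalar. With several
buyers, each valuation $\bv_i$ is perturbed by its own independent noise.

\section{An Infinite Gap in the Rectangle-Shift Model}\label{sec:rect}

Suppose that $K$ valuations can be told apart, even after perturbation, by which of $K$ lotteries
they like best. We show that this is worth revenue $K$. The seller goes through the lotteries
cyclically and scales them up by $1/N$ at each step. Each lottery grows by $K/N$ between
consecutive visits, and the seller can charge for this growth at almost all of the $N$ steps.

\begin{lemma}\label{lem:cycle}
Fix either model. Let $\bu_1,\dots,\bu_K\in\R_+^m$, and let $X_k$ be the compact set of possible
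perturbations of $\bu_k$. Read the subscripts of $\bu$, $X$ and $\bq$ modulo $K$, and let $\D$
put probability $2^{-t}$ on $2^t\bu_t$ for $t=1,2,\dots$.
\begin{enumerate}
\item[(a)] $\BRev(\hD)\le2L$, where $L=\max\{\|\bx\|_1:\bx\in\bigcup_kX_k\}$.
\item[(b)] $\Rev(\hD)\ge K$, provided there are $\bq_1,\dots,\bq_K\in[0,1]^m$ such that every
$\bx\in X_k$ satisfies $\bx\cdot\bq_k\ge1$, and $\bx\cdot\bq_k>\bx\cdot\bq_\ell$ for all
$\ell\not\equiv k$.
\end{enumerate}
\end{lemma}

\begin{proof}
A draw from $\hD$ has the form $2^t\bx$ with $\bx\in X_t$. A bundle price $r>0$ sells only if
$2^t\ge r/L$, which has probability at most $2L/r$. This proves (a).

For (b), compactness gives an $\eta>0$ such that $\bx\cdot(\bq_k-\bq_\ell)\ge\eta$ whenever
$\bx\in X_k$ and $\ell\not\equiv k$. Fix an integer $N$, and offer the following menu:
\[
\text{entry $t$ is the lottery }\ \frac tN\,\bq_t\ \text{ at price }\ 2^t\,\frac KN
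\qquad(t=1,\dots,N).
\]
Entry $0$ is the null option. Let $K/\eta\le t\le N$ and $\bx\in X_t$. For every $0\le\ell<t$,
\[
\bx\cdot(t\,\bq_t-\ell\,\bq_\ell)\ \ge\
\begin{cases}
t-\ell\ \ge\ K&\text{if }\ell\equiv t,\\[2pt]
t\,\bx\cdot(\bq_t-\bq_\ell)\ \ge\ t\eta\ \ge\ K&\text{otherwise.}
\end{cases}
\]
Multiplying by $2^t/N$ shows that the buyer $2^t\bx$ likes entry $t$ at least as much as she
would like any earlier entry given away for free. Later entries cost more, so she pays at least
$2^tK/N$. Each such $t$ has probability $2^{-t}$, and so contributes at least $K/N$ to the
revenue. Hence $\Rev(\hD)\ge(N-K/\eta)\,K/N$. Let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rect}]
For $k\ge1$, let
\[
s_k=4^{-k},\qquad \bu_k=(1,s_k),\qquad \bq_k=(1-s_k^2,\ 2s_k).
\]
Let $\D_K$ be the distribution that Lemma~\ref{lem:cycle} builds from $\bu_1,\dots,\bu_K$, and
let $\D$ be the mixture $\sum_{j\ge1}2^{-j}\D_{4^j}$. By (a), every bundle price earns at most
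$3(1+\delta)$ from each $\hD_K$, and hence also from $\hD$.

Suppose that $\delta\le1/2$, and let $\bx$ be a perturbation of $\bu_k$. Then
$\bx\cdot\bq_k\ge\bu_k\cdot\bq_k=1+s_k^2\ge1$. Write $\bx=a(1,\sigma)$, so that $a\ge1$ and
$\frac23s_k\le\sigma\le\frac32s_k$. For every $\ell$,
\begin{equation}\label{eq:quad}
\bx\cdot\bq_\ell=a\left(1+\sigma^2-(\sigma-s_\ell)^2\right).
\end{equation}
The midpoints between $s_k$ and its neighbors are $\frac58s_k$ and $\frac52s_k$, and $\sigma$
lies strictly between them. So $\ell=k$ is the unique maximizer of~\eqref{eq:quad}, and (b) gives
$\Rev(\hD_K)\ge K$. Since payments are nonnegative, $\Rev(\hD)\ge2^{-j}\cdot4^j$ for every $j$.
Thus $\Rev(\hD)=\infty$.\footnote{A single mechanism attains this. With probability $2^{-j}$, run
a menu that earns at least $4^j/2$ from $\hD_{4^j}$.}

If $\delta>1/2$, then the noise falls in $[0,1/2]^2$ with positive probability, and conditioned
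on this event we are in the case $\delta=1/2$. So the revenue is again infinite.
\end{proof}

\section{Upper Bounds in the Square-Shift Model}\label{sec:square}

\subsection{Square-Shift: One Buyer, Any Number of Items}

We compare the optimal revenue with the revenue from a single item worth $T=\|\bv\|_\infty$. As
$T\le\|\hv\|_1$, we have $\rho(T)\le\BRev(\hD)$. So Theorem~\ref{thm:square} follows from the
next lemma.

\begin{lemma}\label{lem:shell}
Every truthful mechanism satisfies $\E[p(\hv)]\le C\,\rho(T)$.
\end{lemma}

\begin{proof}
\textbf{Step one: a fixed ray.} Fix a nonzero $\bz\in\R_+^m$. Consider the one-item mechanism
that, on report $t$, allocates with probability $\bz\cdot\bq(t\bz)/\|\bz\|_1$ and charges
$p(t\bz)/\|\bz\|_1$. Its truthfulness constraints are those of $(\bq,p)$ on the ray through
$\bz$, divided by $\|\bz\|_1$. By Myerson's theorem,
\[
\E[p(T\bz)]\le\|\bz\|_1\,\rho(T).
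\]

\noindent\textbf{Step two: enlarge the cube.} Given $\bv\ne\mathbf0$, the vector $\hv/T$ is
uniform on the cube $\bv/T+[0,\delta]^m$. Whatever $\bv$ is, this cube lies inside
\[
S=[0,1+\delta]^m\setminus[0,1)^m.
\]
Since $p\ge0$, we get $\E[p(\hv)\mid\bv]\le\delta^{-m}\int_Sp(T\bz)\,d\bz$. This also holds for
$\bv=\mathbf0$, where both sides vanish. By Tonelli's theorem and step one,
\[
\E[p(\hv)]\ \le\ \delta^{-m}\int_S\E[p(T\bz)]\,d\bz\ \le\
\rho(T)\,\delta^{-m}\int_S\|\bz\|_1\,d\bz\ =\ C\,\rho(T).
\]
The last step uses $\int_{[0,a]^m}\|\bz\|_1\,d\bz=\frac m2a^{m+1}$.
\end{proof}

For many buyers, we need a version that counts only high types.

\begin{corollary}\label{cor:tail}
For every truthful mechanism and every $w\ge0$,
\[
\E\left[p(\hv)\,I\{T>w\}\right]\le C\,\sup_{r\ge w}\ r\Pr[\|\hv\|_1\ge r].
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:shell} to the valuation $\bv\,I\{T>w\}$, whose perturbation is
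$\hv\,I\{T>w\}$. In $\rho(T\,I\{T>w\})$, no price below $w$ does better than $w$. Finally, use
$T\le\|\hv\|_1$.
\end{proof}

The corollary also holds if some payments are negative, because passing to $p-p(\mathbf0)$ only
increases its left side.

\subsection{Square-Shift: Many Buyers}

Let $n\ge2$. Write $T_i=\|\bv_i\|_\infty$, $B_i=\|\hv_i\|_1$ and $W_i=\max_{k\ne i}B_k$, and let
$W$ be the second-highest of $B_1,\dots,B_n$. As in~\cite{PSW}, $\DSIC$ is the optimal revenue of
a dominant-strategy truthful, ex-post individually rational auction, and $\BIC$ is the optimal
revenue of a Bayesian truthful auction. For the latter, interim individual rationality will
suffice. Ronen's auction offers each buyer $i$ the grand bundle at the best price that is at
least $W_i$, given the other reports:\footnote{As in the proofs of~\cite{PSW}, the price may
depend on the other buyers' entire valuation vectors. After smoothing, ties at a positive bundle
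value have probability zero.}
\begin{equation}\label{eq:ronen}
\Ronen(\hD)=\sum_i\E\Big[\sup_{r\ge W_i}r\Pr[B_i\ge r\mid\hv_{-i}]\Big].
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
We split the buyers into high and low. Corollary~\ref{cor:tail} bounds the payments of the high
buyers, and the low buyers cannot pay more than the $m$ items are worth to them.

\paragraph{Correlated buyers.}
Call buyer $i$ \emph{high} if $T_i>W_i$, and condition on $\hv_{-i}$. Then $W_i$ is a constant,
and buyer $i$ faces a truthful single-buyer mechanism. Her noise is independent of
$(\bv_i,\hv_{-i})$, so $\hv_i$ is still a Square-Shift perturbation of $\bv_i$. Apply
Corollary~\ref{cor:tail} with $w=W_i$, take expectations, and sum over $i$. By~\eqref{eq:ronen},
the high buyers pay at most $C\cdot\Ronen(\hD)$ in expectation.

A low buyer has $T_i\le\min\{B_i,W_i\}\le W$, so she values each item at most $(1+\delta)W$.
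Individual rationality bounds the total payment of the low buyers by $m(1+\delta)W$. Taking
$r=W_i$ in~\eqref{eq:ronen} shows that $\E[W]\le\Ronen(\hD)$. Adding the two bounds gives the
factor $C'$.

\paragraph{Independent buyers.}
Let $w$ be a median of $\max_iB_i$, and call buyer $i$ \emph{high} if $T_i>w$. Her interim
allocation and payment $(\bq_i,p_i)$ form a truthful single-buyer mechanism. If she is low, she
values each item at most $(1+\delta)w$, and so $p_i(\hv_i)\le(1+\delta)w\,\|\bq_i(\hv_i)\|_1$.
Feasibility gives $\sum_i\E\|\bq_i(\hv_i)\|_1\le m$. Together with Corollary~\ref{cor:tail}, this
yields
\[
\sum_i\E[p_i(\hv_i)]\ \le\ C\sum_i\sup_{r\ge w}r\Pr[B_i\ge r]\ +\ m(1+\delta)\,w.
\]
Each event $W_i\le w$ has probability at least $1/2$. On this event, by independence, the
supremum in~\eqref{eq:ronen} is at least $\sup_{r\ge w}r\Pr[B_i\ge r]$. So the sum on the right
is at most $2\,\Ronen(\hD)$. Taking $r=\max\{w,W_i\}$ in~\eqref{eq:ronen} gives
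$\Ronen(\hD)\ge w\Pr[\max_iB_i\ge w]\ge w/2$. The total is therefore at most
$2C'\cdot\Ronen(\hD)$.
\end{proof}

\section{Extensions}\label{sec:ext}

Suppose that a buyer is additive subject to a downward-closed family $\mathcal I$ containing all
singletons, so that her value for a set $J$ of items is
\[
\bx(J)=\max_{J'\subseteq J,\ J'\in\mathcal I}\ \sum_{j\in J'}x_j.
\]
Unit demand is a special case. Section~\ref{sec:square} uses only three properties of the
valuation: $(t\bx)(J)=t\,\bx(J)$ for $t\ge0$; $\bx(J)\le\sum_{j\in J}x_j$; and
$\bx([m])\ge\|\bx\|_\infty$. All three still hold. In step one of Lemma~\ref{lem:shell}, replace
$\bz\cdot\bq(t\bz)$ by the expectation of $\bz(J)$ over the allocated set $J$. Throughout, read
the bundle value $\|\hv\|_1$ as $\hv([m])$. Then Theorems~\ref{thm:square} and~\ref{thm:many}
hold with the same constants, whereas the corresponding extension in~\cite{PSW} loses a factor
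of $m$.

\section{Conclusion and Future Directions}

Both theorems of~\cite{PSW} reflect how many directions remain distinguishable after the noise.
Rectangle-Shift leaves arbitrarily many near an axis. Square-Shift leaves on the order of
$\delta^{-(m-1)}$ for fixed $m$, and this is exactly the order of the worst-case ratio. We have
not determined the leading constant for two items, nor the optimal dependence on $m$.

\appendix

\section{Comparison of Constants}\label{app:constants}

Let $A=(1+\delta)^m/\delta^{m-1}$. The mean value theorem gives $C\le\frac12m(m+1)A$. Since
$1+\delta\le A$, we also have $2C'\le m(m+3)A$. The factors in~\cite{PSW} are multiples of
\[
F=\frac{(1+\delta)^3\log(1+\delta)}{\delta^2}
\qquad\text{and}\qquad
G=\left(\sqrt{\frac{\pi e}{2}}\,\frac{1+\delta}{\delta}\right)^{m}(1+\delta)\log(1+\delta)\,m^{3/2}.
\]
Because $(1+\delta)\log(1+\delta)\ge\delta$ and $\pi e/2>4$, we have $F\ge A$ when $m=2$, and
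$G\ge2^mm^{3/2}A$ for all $m$. In each row below, the last entry is therefore the smallest.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c||c|}
\hline
Setting & Factor in~\cite{PSW} & which is at least & Our factor is at most\\
\hline\hline
one buyer, two items & $\sqrt2\pi F$ & $\sqrt2\pi A$ & $3A$\\ \hline
one buyer, $m$ items & $G$ & $2^mm^{3/2}A$ & $\frac12m(m+1)A$\\ \hline
$n$ buyers, two items & $9\sqrt2F$ & $9\sqrt2A$ & $10A$\\ \hline
$n$ buyers, $m$ items & $4G$ & $2^{m+2}m^{3/2}A$ & $m(m+3)A$\\ \hline
\end{tabular}
\end{center}

\section{A Matching Square-Shift Lower Bound}\label{app:tight}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Let $\bs$ range over the points of $[0,1/m]^{m-1}$ whose coordinates are integer multiples of
$3\delta$. There are $K\ge(3m\delta)^{-(m-1)}$ such points. Put
\[
\bu_{\bs}=(1,\bs),\qquad \bq_{\bs}=(1-\|\bs\|_2^2,\ 2\bs)\in[0,1]^m.
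\]
A perturbation of $\bu_{\bs}$ has the form $\bx=a(1,\bsig)$, with $a=1+\varepsilon_1$ and
$\sigma_j=(s_j+\varepsilon_{j+1})/(1+\varepsilon_1)$. Thus $|\sigma_j-s_j|\le\delta$ for all $j$,
and $\bs$ is the unique grid point nearest to $\bsig$. As in~\eqref{eq:quad},
\[
\bx\cdot\bq_{\bs'}=a\left(1+\|\bsig\|_2^2-\|\bsig-\bs'\|_2^2\right),
\]
so $\bs'=\bs$ is the unique maximizer. Moreover, $\bx\cdot\bq_{\bs}\ge\bu_{\bs}\cdot\bq_{\bs}\ge1$
and $\|\bx\|_1\le2+m\delta\le3$. Lemma~\ref{lem:cycle} now gives $\Rev(\hD)\ge K$ and
$\BRev(\hD)\le6$.
\end{proof}

\end{document}
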